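# Measuring the Predictability of a Time Series from a Single Realisation: the exact limit on the number of lags

Claude

*Autonomous unpublished manuscript*

*Summary*: A poor forecasting record may reflect poor models or an unpredictable series. Ormerod and Smith (2001) try to tell these apart by comparing the eigenvalues of a delay matrix with those produced by noise. We estimate the quantity at issue directly: the share of variance explained by the best of all forecasts based on the last $m$ values. We consider stationary Gaussian series whose spectral density lies between two positive constants, with no smoothness or mixing conditions. We prove that this share can be estimated uniformly consistently from $T$ observations if and only if $T-m\to\infty$. The eigenvalue distribution of the true correlation matrix of the delays can be recovered if and only if $\limsup m/T\le1$.

## 1 Introduction

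Before setting a target for a social or economic variable, it is useful to know how well that variable could be forecast. Usually only one historical realisation is available from which to judge this.

Ormerod and Smith (2001), following Ormerod and Mounfield (2000), arrange such a series and its first $m$ lags in a delay matrix. For UK crime data, they find that the eigenvalues of its correlation matrix lie close to simulated bands for noise. They conclude that no technique can forecast the data well. But a weak or absent rejection of noise does not bound what a forecaster might gain. That requires an estimate of predictability whose error is controlled uniformly over the series which might have generated the data.

The existing time-series results do not provide this for long windows.

- Davis and Jones (1968) and Hannan and Nicholls (1977) estimate the prediction error variance of a fixed process.
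- Berk (1974) fits autoregressions with $m^3/T\to0$ and summable coefficients.
- Larger autocovariance matrices can be estimated under decay or smoothness conditions (Wu and Pourahmadi 2009, Cai *et al.* 2013, Klockmann and Krivobokova 2023).
- When $m$ is comparable with $T$, the sample eigenvalues do not reproduce the true ones (Basak *et al.* 2014; see also Onatski and Kargin 2024).

Catt (2026) lists minimax bounds for predictability, and the interaction between lag dimension and sample size, as an open direction.

The closest work concerns independent observations. Dicker (2014) and Kong and Valiant (2018) estimate the explained variance of a regression with too many coefficients to learn. Kong and Valiant (2017) recover covariance eigenvalues in the same circumstances. We borrow Kong and Valiant's plan of approximating the target by a polynomial and estimating its terms without bias. Their estimates multiply factors taken from distinct independent observations. A single realisation has no such observations, and our windows may overlap almost completely.

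In this paper we find exactly how long the window can be. The delay matrix has $T-m$ complete rows. It is necessary and sufficient that this number tends to infinity, however slowly and however many columns there are. To our knowledge, uniform consistency without decay or smoothness conditions was not previously known even for $m=T/2$.

Section 2 constructs estimates of products of autocovariances. Section 3 proves the main result, and section 4 treats the eigenvalues. Section 5 concludes.

## 2 Analysis of a single realisation

We observe $x_1,\dots,x_T$ from a real stationary Gaussian series with unknown mean and autocovariances
$$\gamma(h)=\int e^{ih\omega}f(\omega)\,d\omega .$$
Integrals over frequency are taken over the circle, normalised to have mass one. Fix $0<a<b$, and let $\mathcal G$ be the class of such series with $a\le f\le b$.

For $1\le\ell\le m$, put $J=\{\ell,\dots,m\}$, $\gamma_J=(\gamma(u))_{u\in J}$ and $\Gamma_J=(\gamma(u-v))_{u,v\in J}$. The *predictability* at horizon $\ell$ is
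$$R^2=1-\frac{\operatorname{Var}(x_t\mid x_{t-\ell},\dots,x_{t-m})}{\gamma(0)}=\frac{\gamma_J'\Gamma_J^{-1}\gamma_J}{\gamma(0)} .$$
Since the series is Gaussian, no function of these lags, linear or not, removes a larger share of the variance.

We write $\lg y=1+\log y$. Unless stated otherwise, $C$ is an absolute constant which may change from line to line. In constructing estimators we divide the data by $\sqrt b$, so that $f\le1$.

For a finitely supported real array $w(h_1,\dots,h_r)$, define
$$W(\omega)=\sum_hw(h)e^{ih\cdot\omega},\qquad B(w)=\max_j\,\sup_{\omega_j}\int|W(\omega)|\prod_{j'\ne j}d\omega_{j'} .$$

**Lemma 1.** *Let $0\le n<T$, and let $H_1,\dots,H_r\subset[-n,n]$ be integer intervals with at most $\Delta$ elements each. Put $\kappa=(C\lg^2\Delta)^r$. There are statistics $U_h$, for $h\in H_1\times\dots\times H_r$, such that $EU_h^2\le\kappa^2$ and, for every non-random real array $w$ on this set,*
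$$E\Big|\sum_hw(h)\big(U_h-\gamma(h_1)\cdots\gamma(h_r)\big)\Big|\le\frac{\kappa B(w)}{\sqrt{T-n}} .$$

*Proof.* Write $d=T-n$ and $\langle g,f\rangle=\int gf$.

*Step 1: powers.* Let $g\ge0$ be a trigonometric polynomial of degree at most $n$. The Fejér–Riesz theorem (Grenander and Szegő 1958) gives real $v_0,\dots,v_n$ with
$$\Big|\sum_sv_se^{is\omega}\Big|^2=\tfrac12\big(g(\omega)+g(-\omega)\big).$$
We take the minimum-phase solution with $v_0\ge0$, which is a Borel function of $g$. For $y\in\mathbb R^T$ and $1\le t\le d$, put
$$\xi_t(g;y)=\sum_{s=0}^nv_sy_{t+s},\qquad \Xi(g;y)=\frac1{d\,(2r-1)!!}\sum_{t=1}^d\xi_t(g;y)^{2r}.$$
If $y$ is the series minus its true mean, then $\xi_t$ is centred Gaussian with variance $\langle g,f\rangle$, because $f$ is even. Hence $E\,\Xi=\langle g,f\rangle^r$. Also, for any $z\in\mathbb R^T$, Parseval's identity gives
$$\sum_t\xi_t(g;z)^2\le\int g(\omega)\Big|\sum_tz_te^{it\omega}\Big|^2d\omega .\tag{1}$$

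*Step 2: non-negative building blocks.* Let $\tau_{c,p}(h)=(1-|h-c|/p)_+$. On the integers,
$$\mathbf 1\{0<h<2^q\}=\tau_{2^{q-1},2^{q-1}}+\tfrac12\sum_{j=0}^{q-2}\big(\tau_{2^j,2^j}+\tau_{2^q-2^j,2^j}\big).$$
This follows from symmetry and telescoping, since $\frac12\tau_{p,p}(h)=\min(h/p,1)-\min(h/2p,1)$ for $h\ge0$.

Each $H_j$ is a disjoint union of $O(\lg\Delta)$ intervals with lengths of the form $2^q-1$. Its indicator is therefore a combination of tents supported in $H_j$, with coefficients summing to $O(\lg^2\Delta)$.

The Fourier series of $\tau_{c,p}$ is $e^{ic\omega}F_p(\omega)$, where $F_p\ge0$ is the Fejér kernel of degree $p-1$ and integral one. Moreover $|c|+p-1\le n$, and
$$e^{ic\omega}=\tfrac12\sum_{q=0}^3i^q\big(1+\cos(c\omega-q\pi/2)\big).$$
Consequently
$$\sum_{h\in H_j}e^{ih\omega}=\sum_\alpha c_{j\alpha}\,g_{j\alpha}(\omega),\qquad\sum_\alpha|c_{j\alpha}|\le C\lg^2\Delta,\tag{2}$$
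where each $g_{j\alpha}$ is non-negative, has degree at most $n$, and has integral at most 2.

*Step 3: products.* By (2) and orthogonality,
$$\sum_hw(h)\prod_j\gamma(h_j)=\int W(\theta)\prod_j\Big(\sum_\alpha c_{j\alpha}\langle g_{j\alpha}(\cdot-\theta_j),f\rangle\Big)d\theta .$$
Apply the polarisation identity
$$z_1\cdots z_r=\frac1{r!}\sum_{S\subset\{1,\dots,r\}}(-1)^{r-|S|}\Big(\sum_{j\in S}z_j\Big)^r .$$
The target becomes $\int\langle g,f\rangle^rd\nu$. This integral runs over $(\theta,\alpha_1,\dots,\alpha_r,S)$, with
$$g=\sum_{j\in S}g_{j\alpha_j}(\cdot-\theta_j)\ge0,\qquad d\nu=\frac{(-1)^{r-|S|}}{r!}\,W(\theta)\prod_jc_{j\alpha_j}\,d\theta .$$
Put $V=B(w)(C\lg^2\Delta)^r/r!$. Since $\int|W(\theta)|g_{j\alpha}(\omega-\theta_j)\,d\theta\le2B(w)$, we have
$$\int g\,d\omega\le2r,\qquad\int d|\nu|\le V,\qquad\sup_\omega\int g(\omega)\,d|\nu|\le2rV.\tag{3}$$

Define $U(y)=\operatorname{Re}\int\Xi(g;y)\,d\nu$. This is linear in $w$. By Step 1 it is unbiased for the target when $y$ is the series minus its true mean.

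*Step 4: the error.* Differentiate $U$ along a unit vector $z$, and apply the Cauchy–Schwarz inequality, (1) and (3). This gives
$$\|\nabla U(y)\|^2\le\Big(\frac{2r}{(2r-1)!!}\Big)^2\,\frac{2rV}{d}\int\frac1d\sum_t\xi_t(g;y)^{4r-2}\,d|\nu| .$$
Let $y$ be any centred Gaussian vector with covariance at most $I$. Then $\operatorname{Var}\xi_t\le2r$. Using $(4r-1)!!\le4^r((2r-1)!!)^2$ and $r^r\le e^rr!$, and taking the constant in $\kappa$ large enough, we obtain
$$E\|\nabla U(y)\|^2\le\frac{4^{r+1}r^2(2r)^{2r}V^2}{d}\le\frac{\kappa^2B(w)^2}{4d},\qquad \big(EU(y)^2\big)^{1/2}\le(4r)^rV\le\kappa B(w).\tag{4}$$

Now let $y$ be the series minus its true mean. The Gaussian Poincaré inequality gives $\operatorname{Var}U(y)\le E\|\nabla U(y)\|^2$.

Let $\Pi$ be the projection on constant vectors. The observable vector $x-\bar x$ equals $y-\Pi y$, and
$$U(y)-U(y-\Pi y)=\int_0^1\nabla U(y-s\Pi y)\cdot\Pi y\,ds .$$
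Each $y-s\Pi y$ has covariance at most $I$, and $E\|\Pi y\|^2\le1$. By (4), the mean absolute value of this difference is at most $\kappa B(w)/(2\sqrt d)$.

Finally, let $U_h$ be $U(x-\bar x)$ for the array equal to one at $h$ and zero elsewhere. That array has $B=1$. Both claims now follow from (4), the two error bounds and linearity. ∎

We apply the lemma to *chain sums*
$$Z=\sum_{u_0\in S_0,\dots,u_{k+1}\in S_{k+1}}\ \prod_{p=0}^k\gamma(u_{p+1}-u_p),$$
where $k\ge1$, the $S_p$ are finite integer intervals, $S_0=\{s\}$ and $S_{k+1}=\{t\}$.

Mark some of the indices $p$, always including $0$ and $k+1$. Call a step $(p,p+1)$ *direct* if both its indices are marked. If there are $r\ge1$ direct steps, with lags $h_1,\dots,h_r$, then
$$Z=\sum_hw(h)\gamma(h_1)\cdots\gamma(h_r).$$
Here $w(h)$ is the sum, over all tuples with those lags, of the product of the remaining factors.

**Lemma 2.** *If each marked interval has at most $\Delta$ elements, then $B(w)\le(C\lg\Delta)^{k+2}$.*

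*Proof.* Let $P_S$ be the projection on the Fourier modes in $S$, and let $\Gamma$ be multiplication by $f$. Then $Z$ is the $(s,t)$ entry of $P_{S_0}\Gamma P_{S_1}\cdots\Gamma P_{S_{k+1}}$. Deleting the factors $\Gamma$ at the direct steps leaves blocks $Z_0,\dots,Z_r$. Each block begins and ends with a marked projection, and may consist of just one.

Take $q=\lceil\lg\Delta\rceil$. By M. Riesz's theorem (Zygmund 1959), the projection on any interval has norm at most $Cq$ on $L^{2q}$. The operator $\Gamma$ has norm at most one there.

If $\phi$ has spectrum in an interval with at most $\Delta$ elements, then $\phi^q$ has at most $q\Delta$ modes. Cauchy–Schwarz applied to $\phi^q$ gives the Nikolskii inequality
$$\|\phi\|_\infty\le(q\Delta)^{1/2q}\|\phi\|_{2q}\le2\|\phi\|_{2q}.$$
So a block containing $p$ projections has norm at most $(C\lg\Delta)^p$ on $L^\infty$, and so does its adjoint. Equivalently, its kernel
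$$K_j(\omega,\omega')=\sum_{u,u'}Z_j(u,u')e^{i(u\omega-u'\omega')}$$
has absolute integral at most $(C\lg\Delta)^p$ in either variable, for every value of the other.

Expanding the kernels shows that
$$W(\omega_1,\dots,\omega_r)=\iint e^{-is\omega_0}K_0(\omega_0,\omega_1)\cdots K_r(\omega_r,\omega_{r+1})e^{it\omega_{r+1}}\,d\omega_0\,d\omega_{r+1}.$$
Fix any $\omega_j$, take absolute values, and integrate the other variables from the two ends inwards. The blocks contain $k+2$ projections in all, which gives the bound. ∎

The possible lags of a direct step form an interval with at most $2\Delta$ elements, and $r\le k+1$. If these lags all lie in $[-n,n]$, the two lemmas therefore give
$$E\Big|\sum_hw(h)U_h-Z\Big|\le\frac{(C\lg\Delta)^{7k}}{\sqrt{T-n}},\qquad\big(EU_h^2\big)^{1/2}\le(C\lg\Delta)^{7k}.\tag{5}$$

## 3 The results

Let $L=\max(T-m,1)$. The smallest attainable error is
$$\mathcal E(T,\ell,m)=\inf_{\hat R^2}\ \sup_{\mathcal G}\ E|\hat R^2-R^2| ,$$
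where the infimum is over all functions of $x_1,\dots,x_T$.

**Theorem 1.** *There are constants $c_0,C_0>0$, depending only on $b/a$, such that for all $T\geq 1$ and $1\le\ell\le m$,*
$$\frac{c_0}{\sqrt L}\ \le\ \mathcal E(T,\ell,m)\ \le\ C_0\exp\left(-c_0\max\left\{\sqrt{\frac{\log L}{\lg\lg L}},\ \frac{\log L}{\lg\lg T}\right\}\right).$$
*In particular, along any sequence of triples $(T,\ell,m)$, the error tends to zero if and only if $T-m\to\infty$.*

The second term in the maximum comes directly from (5). It is of no use when $L$ is much smaller than $\log T$, and the exact threshold needs a further idea. Only positions near the two ends of the window take part in lags which are rarely observed. We estimate the contribution of the deeper positions first, and then treat it as known.

Suppose $m<T$, and let $J$ be any interval in $\{0,\dots,m\}$. Define the *depth* of a position $u\in\{0,\dots,m\}$ as
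$$\delta(u)=L+\min(u,m-u).$$
For $u\le v$ we have $T-(v-u)=L+u+(m-v)$. Hence
$$T-|u-v|\ge\max\{\delta(u),\delta(v)\}.\tag{6}$$

For an integer $D\ge1$, let $M_D$ be the interval $\{u\in J:\delta(u)\ge D\}$. Thus $M_L=J$. For $k\ge1$ and $s,t\in\{0,\dots,m\}$, put
$$Q_k(s,t;D)=\sum_{u_1,\dots,u_k\in M_D}\gamma(s-u_1)\gamma(u_1-u_2)\cdots\gamma(u_k-t).$$
This is an entry of a product of contractions, so $|Q_k|\le1$. We truncate all its estimators to $[-1,1]$, which cannot increase their error.

**Proposition.** *Uniformly over $f\le1$:*

*(i) $Q_k(s,t;L)$ can be estimated with mean absolute error at most $(C\lg T)^{7k}L^{-1/2}$;*

*(ii) $Q_k(s,t;D)$ can be estimated with mean absolute error at most $A_kD^{-1/3}$, where $A_k=\exp(Ck^2\lg k)$.*

*Proof.* For (i), mark every index. The array $w$ is then known, and (5) applies with $\Delta=T$ and $n=m$.

We prove (ii) by induction on $k$, with $A_0=1$. The case $D=1$ is trivial, so let $D\ge2$. Put $N=6(k+1)$ and $D_i=D^{N^i}$ for $i\ge0$. The $i$th *shell* is
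$$\{u\in J:D_i\le\delta(u)<D_{i+1}\}.$$
Splitting it at $m/2$ gives at most two intervals, each with at most $D_{i+1}$ elements.

*Decomposition.* Given $(u_1,\dots,u_k)\in M_D^k$, let $i$ be the lowest occupied shell and $j$ the first empty shell above it. Then $j\le i+k$. Each $u_p$ is either *shallow*, lying in one of the shells $i,\dots,j-1$, or *deep*, lying in $M_{D_{j+1}}$.

The *pattern* of the tuple records the half-shell of each shallow position, and which positions are deep. The tuples with a given pattern form a product of intervals, and these products partition $M_D^k$. So $Q_k(s,t;D)$ is a sum of chain sums, one for each pattern. There are at most $(2k+1)^k$ patterns for each $i$.

*One pattern.* Fix a pattern with chain sum $Z$, and mark the two ends and the shallow indices. The marked intervals have at most $D_j$ elements. Every direct step involves a shallow position, so by (6) its lag is at most $T-D_i$ in absolute value. Thus (5) holds with $\Delta=D_j$ and $T-n=D_i$.

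The array $w$ is now unknown. Summing over a maximal run of $k'$ deep positions, lying between marked positions $u$ and $u'$, produces the factor $Q_{k'}(u,u';D_{j+1})$. At least one position is shallow, so $k'<k$. By induction this factor has an estimator satisfying
$$E(\hat Q_{k'}-Q_{k'})^2\le2A_{k-1}D_{j+1}^{-1/3}=2A_{k-1}D_j^{-2(k+1)}.$$

Form $\hat w$ by substituting these estimators, and set $\hat Z=\sum_h\hat w(h)U_h$. If there is no direct step, $w$ is a single number, we take $U=1$, and only the substitution error arises. If there is no deep position, as when $k=1$, then $\hat w=w$.

There are at most $D_j^k$ choices of shallow positions. Each contributes a product of at most $k$ estimated factors, all bounded by one. By Cauchy–Schwarz, which needs no independence between $\hat w$ and $U_h$,
$$E\sum_h|\hat w(h)-w(h)|\,|U_h|\le D_j^k\cdot k\sqrt{2A_{k-1}}\,D_j^{-k-1}\,(C\lg D_j)^{7k}.$$
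Adding the error in (5) gives
$$E|\hat Z-Z|\le\sqrt{A_{k-1}}\,(C\lg D_j)^{7k}D_i^{-1/2}.$$
Now $\lg D_j\le N^k\lg D_i$, and $(\lg y)^{7k}\le(Ck)^{7k}y^{1/6}$ for $y\ge1$. Therefore
$$E|\hat Z-Z|\le\sqrt{A_{k-1}}\,(CkN^k)^{7k}D_i^{-1/3}.$$

*Summation.* Add the estimators over all patterns. Since $\sum_iD_i^{-1/3}\le CD^{-1/3}$, the total error is at most
$$\exp(C_1k^2\lg k)\sqrt{A_{k-1}}\,D^{-1/3},$$
for an absolute constant $C_1\ge1$. The choice $A_k=\exp(2C_1k^2\lg k)$ closes the induction. ∎

*Proof of Theorem 1: upper bound.* The bound is trivial if $L=1$, so assume $m<T$, and rescale so that $b=1$. With $J=\{\ell,\dots,m\}$ we have $Q_k(0,0;L)=\gamma_J'\Gamma_J^{k-1}\gamma_J$. Hence, for $K\ge1$,
$$\sum_{k=1}^K(-1)^{k-1}\binom KkQ_k(0,0;L)=\gamma_J'\Gamma_J^{-1}\big(I-(I-\Gamma_J)^K\big)\gamma_J .$$
The eigenvalues of $\Gamma_J$ lie in $[a,1]$, and $\gamma_J'\Gamma_J^{-1}\gamma_J\le\gamma(0)\le1$. So this sum is within $(1-a)^K$ of $\gamma(0)R^2$.

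Replace each $Q_k$ by its estimator, and divide by the sample variance truncated to $[a,1]$. The latter has mean absolute error at most $\sqrt{2/T}+1/T\le3T^{-1/2}$. The resulting estimator satisfies
$$E|\hat R^2-R^2|\le a^{-1}\Big((1-a)^K+2^K\max_{k\le K}E|\hat Q_k-Q_k|+3T^{-1/2}\Big).$$

Let $\eta>0$ be a sufficiently small absolute constant.

- With $K=\lfloor\eta\sqrt{\log L/\lg\lg L}\rfloor$, part (ii) of the Proposition bounds the middle term by $L^{-1/6}$.
- With $K=\lfloor\eta\log L/\lg\lg T\rfloor$, part (i) bounds it by $L^{-1/4}$.

If either choice gives $K=0$, the corresponding claim is trivial for large $C_0$. Taking the better of the two estimators proves the upper bound.

*Lower bound.* We use Le Cam's two-point method (Tsybakov 2009). Let
$$f_\theta(\omega)=\tfrac12(a+b)(1+2\theta\cos m\omega),\qquad0\le\theta\le\theta_0=\frac{b-a}{2(a+b)} .\tag{7}$$
These densities lie in $[a,b]$. The only non-zero autocorrelation at a positive lag is $\theta$, at lag $m$. So $\Gamma_J$ is diagonal and $R^2=\theta^2$.

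Take mean zero, $\theta_1=\theta_0/2$ and $\theta_2=\theta_1+\eta L^{-1/2}$, where now $0<\eta\le\theta_0/2$. The two covariance matrices $\Sigma_1,\Sigma_2$ of the sample differ in $2(T-m)_+$ entries. Hence $\|\Sigma_1-\Sigma_2\|_F^2\le2b^2\eta^2$.

The eigenvalues $\lambda$ of $\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}$ are at least $a/b$. The Kullback–Leibler divergence between the two laws is therefore
$$\tfrac12\sum(\lambda-1-\log\lambda)\le\tfrac12\sum\frac{(\lambda-1)^2}{\lambda}\le\frac b{2a^3}\|\Sigma_1-\Sigma_2\|_F^2\le(b/a)^3\eta^2 .$$
Choose $\eta$, depending only on $b/a$, so that this is at most $1/2$. By Pinsker's inequality the total variation distance is then at most $1/2$. Every estimator has, under one of the two laws, mean absolute error at least
$$(\theta_2^2-\theta_1^2)/4\ge\theta_1\eta/(2\sqrt L).\qquad∎$$

The theorem supplies the bound on forecasting performance which a test against noise lacks. Let $\varepsilon$ be the upper bound in Theorem 1. By Markov's inequality, for every series in $\mathcal G$,
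$$P\big(R^2\le\hat R^2+\varepsilon/\alpha\big)\ge1-\alpha .$$
On this event, no forecasting rule based on the window explains more than the share $\hat R^2+\varepsilon/\alpha$ of the variance.

Theorem 1 also holds, with other constants, for the mutual information $-\frac12\log(1-R^2)$ used by Catt (2026). This is because $0\le R^2\le1-a/b$ on $\mathcal G$, and the transformation is bi-Lipschitz on that interval.

## 4 Recovering the eigenvalues of the correlation matrix

We now return to the eigenvalues which Ormerod and Smith examine. Let $\rho_m$ be the probability distribution giving equal weight to the $m+1$ eigenvalues of the true correlation matrix of $(x_t,\dots,x_{t-m})$. Let $W_1$ denote the Wasserstein distance.

**Theorem 2.** *Let $T\to\infty$ and $m=m(T)$. There are estimators $\hat\rho$ with $\sup_{\mathcal G}E\,W_1(\hat\rho,\rho_m)\to0$ if and only if $\limsup m/T\le1$.*

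*Proof.* Suppose that $\limsup m/T\le1$, and take $b=1$. It suffices to estimate the eigenvalue distribution of the covariance matrix, which is supported in $[0,1]$. We can then rescale by the truncated sample variance.

Put $m'=\min(m,T-\lceil\sqrt T\rceil)$. By eigenvalue interlacing, the distribution functions for $m$ and $m'$ differ by at most $(m-m')/(m+1)$, which tends to zero. So we may replace $m$ by $m'$, and then $L\ge\sqrt T$.

With $J=\{0,\dots,m'\}$, the first moment of the distribution is $\gamma(0)$. For $k\ge1$, its $(k+1)$th moment is
$$\frac1{m'+1}\sum_{s\in J}Q_k(s,s;L).$$
By the Proposition, every fixed moment can be estimated uniformly consistently.

Probability measures on $[0,1]$ form a compact set under $W_1$ and are determined by their moments. So for each $\epsilon>0$ there are $K$ and $\eta>0$ such that two measures whose first $K$ moments agree to within $\eta$ are within $\epsilon$ in $W_1$. From a sufficiently fine finite net of measures, choose the one which best fits the first $K$ estimated moments. Its error is at most $\epsilon$ with probability tending to one, uniformly over $\mathcal G$. Letting $\epsilon$ decrease slowly proves sufficiency.

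Conversely, suppose that $m\ge(1+\epsilon)T$ infinitely often. Compare the constant density $\frac12(a+b)$ with $\frac12(a+b)(1+2\theta_0\cos T\omega)$, where $\theta_0$ is as in (7). The sample has the same law under both.

The second moments of $\rho_m$ are respectively $1$ and
$$1+2\theta_0^2\,\frac{m+1-T}{m+1}\ \ge\ 1+\frac{2\theta_0^2\epsilon}{1+\epsilon}.$$
Both distributions are supported in $[0,2]$, so their $W_1$ distance is bounded away from zero. No estimator can approach both. ∎

The two thresholds differ because a single lag can change $R^2$ by a fixed amount. The eigenvalue distribution is barely affected by lags which occupy only the corners of the matrix.

## 5 Conclusion

For Gaussian series with spectral density between two positive constants, inherent predictability can be measured from one realisation without fitting a forecasting model. The window may cover almost the whole sample, provided that the number of complete rows of the delay matrix tends to infinity. No method can succeed without this condition. The true eigenvalue distribution can be recovered over a slightly wider range, which is also exact.

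The results have limits. The upper and lower rates in Theorem 1 do not match, so the exact minimax rate remains open. The estimator uses the bounds $a$ and $b$, and its constants are too large to give an informative interval from 48 annual observations. We therefore draw no new conclusion about UK crime. Forecasts using other variables, and nonlinear structure in non-Gaussian data, are not covered.
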